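# Saturation of an oscillator chain in a run-and-tumble bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistent active particles can exert a negative friction on an elastic medium. For a harmonic chain coupled to run-and-tumble particles on a ring, the arrest of this instability has so far been a numerical observation. We prove it for the microscopic dynamics, at any coupling strength, propulsion speed and tumbling rate. The hypotheses are a nonresonance condition on the chain and a nondegeneracy condition on the interaction kernel. Stationary states exist, and their energy has a finite exponential moment. Above an explicit propulsion speed the stationary state is unique, is approached exponentially fast, and carries no current. For fast particles we also prove an exponential lower bound on the energy tail, produced by travelling waves that trap the particles. For a sinusoidal kernel this gives the exact tail exponent $\beta_{\rm eff}/(1-c^2/v_0^2)$, where $c$ is the wave speed.

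## I. Introduction

A passive body immersed in an active medium can draw energy from it. One route is an induced friction of the wrong sign, which has been derived for point probes [2,3] and for an elastic string [4]. The linear theory then predicts unbounded growth, and says nothing about whether a stationary state exists.

Beyen, Maes and Santra [1] took up that question for a pinned harmonic chain coupled to run-and-tumble particles (RTPs). They derived the friction at weak coupling, assuming a separation of time scales. Their simulations showed that the growth stops, which they interpreted by analogy with Rayleigh oscillators. Later work on a boundary-driven chain [5] gives a frequency-dependent linear theory, but again relies on simulation in the regime of negative friction. We are not aware of a proof of saturation for these models.

The difficulty is that the chain has no damping of its own. It loses energy only by dragging the particles that also excite it, and this loss need not grow with the amplitude. Here we work directly with the microscopic equations and obtain three results.

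1. The instability saturates at every coupling and activity (Theorem 1). The hypotheses hold for all parameter sets simulated in [1].
2. If the particles are fast enough to avoid self-trapping, the stationary state is unique and attracts exponentially (Theorem 2). The displacement–velocity correlation, read in [1] as a sign of a persistent current, then vanishes.
3. For fast particles the stationary energy tail is exponential, with an explicit bound on its exponent that is exact for a sinusoidal kernel (Theorem 3).

The use of $e^{\beta H}$ as a Lyapunov function, together with a high-energy limit, goes back to Rey-Bellet and Thomas [6] for thermally damped chains. Exploiting the instability of undamped motions is in the spirit of Bedrossian and Liss [7]. The passage from pointwise to uniform estimates follows the semi-uniform ergodic theorems [8], and regularity comes from the theory of randomly switched flows [9,10]. The new ingredient is the high-energy limit itself: the particles are confined to moving zeros of the force, and tumbling expels them from the unstable ones.

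Section II gives the model and the hypotheses. Section III describes the high-energy limit, and Section IV contains the three theorems. The longer arguments are in the Appendices.

## II. Setup

There are $n\ge3$ oscillators, with displacements $q=(q_j)_{j\in\mathbb Z_n}$, at sites $r_j=jL/n$ of a ring of length $L$. The $N$ particles have positions $z_m$ on the ring and independent spins $\sigma_m=\pm1$ that flip at rate $\alpha$. The kernel $F$ is smooth, even and $L$-periodic, with Fourier coefficients $\tilde F_a$. Put
$$\phi_j(z)=\zeta F(r_j-z),\qquad (\mathsf Kq)_j=Kq_j-\kappa(q_{j+1}+q_{j-1}-2q_j).$$
The dynamics of [1] is
$$M\ddot q=-\mathsf Kq-\sum_m\phi(z_m),\qquad \dot z_m=v_0\sigma_m+\mu f_q(z_m),\qquad f_q(z)=-q\cdot\phi'(z).\tag{1}$$
All parameters are positive. The kernel used in [1] is the von Mises function $F(x)=F_0e^{p\cos(2\pi x/L)}/I_0(p)$.

Write $X=(q,\dot q)$, and let $x=(X,z,\sigma)$ be the full state. The total energy is
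$$H=\|X\|^2+\sum_mq\cdot\phi(z_m),\qquad \|X\|^2=\tfrac12M|\dot q|^2+\tfrac12q\cdot\mathsf Kq .$$
It has compact sublevel sets, and (1) gives the exact balance
$$\frac{dH}{dt}=\frac1\mu\sum_m(v_0\sigma_m-\dot z_m)\,\dot z_m\ \le\ P:=\frac{Nv_0^2}{4\mu}.\tag{2}$$
This rules out sustained exponential growth, but it still allows the energy to grow linearly forever.

The eigenspaces $\mathcal E_k$ of $\mathsf K$, $0\le k\le n/2$, are spanned by $\cos(2\pi kj/n)$ and $\sin(2\pi kj/n)$. Their frequencies satisfy $M\omega_k^2=K+4\kappa\sin^2(\pi k/n)$. If $\phi'$ has no component in $\mathcal E_k$, that mode feels a constant force and does not act on the particles. We discard such modes and project $q$ and $\phi$ on the remaining, *coupled*, ones. For the von Mises kernel with $p>0$ every mode is coupled.

We assume throughout:

**(A)** The frequencies of the coupled modes are linearly independent over $\mathbb Q$.

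**(B)** For each coupled mode and each nonzero $e\in\mathcal E_k$, the functions $e\cdot\phi'$ and $e\cdot\phi''$ have no common zero.

Labelling the mode $0$ by $k=n$, a sufficient condition for (B) is
$$k^2|\tilde F_k|>\sum_{a>k,\ a\equiv\pm k\ (\mathrm{mod}\ n)}a^2|\tilde F_a| .\tag{3}$$
Appendix A shows the following.

- Condition (A) fails for at most countably many ratios $\kappa/K$.
- The von Mises kernel satisfies (3) for $0<p\le2$ and $n\ge6$, and for any $p>0$ once $n$ is large.
- Both conditions hold in the simulations of [1], where $p=2$ and $(n,\kappa/K)=(10,\frac1{10})$, $(10,\frac12)$ or $(80,\frac12)$.

## III. Reduced dynamics at high energy

Let $\xi$ be a chain state with $\|\xi\|=1$, and let $\xi(t)$ be its evolution without the bath. For a sequence of initial states, $x_i\to\xi$ will mean that $\|X_i\|\to\infty$ and $X_i/\|X_i\|\to\xi$.

The bath exerts a bounded force on the chain. Hence $X_i(t)/\|X_i\|\to\xi(t)$ uniformly on bounded time intervals and uniformly in the spin history. The particles obey
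$$\dot z_m=v_0\sigma_m+\|X_i\|\,g_i(z_m,t),\qquad g_i\to g\ \text{ in }C^1,\tag{4}$$
where $g$ is the field $\mu f$ generated by $\xi(t)$. Explicitly,
$$g(z,t)=\mathrm{Re}\sum_kG_k(z)e^{-i(\omega_kt+\theta_k)},\qquad G_k=-\mu\,\xi_k\cdot\phi'.\tag{5}$$
The sum runs over the $d\ge1$ excited modes, with nonzero complex amplitudes $\xi_k\in\mathcal E_k\otimes\mathbb C$. Varying $\theta$ traces out an invariant $d$-torus. By (B), $G_k$ and $G_k'$ have no common zero.

### A. Tracks

A *track* is an absolutely continuous path $\gamma$ on the ring with finite action $\int_0^T\dot\gamma^2dt$ and with $g(\gamma(t),t)=0$ for all $t$. It is *stable* if $\partial_zg(\gamma(t),t)\le0$ for all $t$. The first observation is that a stable track cannot stand still.

**Lemma 1.** *There are $T_1,s_1>0$ such that, for every $\xi$, every stable track on $[0,T_1]$ has action at least $s_1$.*

*Proof.* Otherwise there are states $\xi^{(i)}$ with stable tracks on $[0,i]$ of action at most $1/i$. Compactness gives a state $\xi$ and a point $z_0$ with $g(z_0,t)=0$ and $\partial_zg(z_0,t)\le0$ for all $t\ge0$. A trigonometric sum with zero mean that is never positive vanishes identically. So $G_k(z_0)=G_k'(z_0)=0$, contradicting (B). ∎

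If stable tracks could branch, a particle could use its spin to choose the branch on which it does positive work. The next lemma excludes this.

**Lemma 2.** *On each torus, for almost every $\theta$, two stable tracks with the same starting point coincide.*

The proof is in Appendix B.

### B. Selection by tumbling

Let $S=\sum_m\int_0^T\dot z_m^2\,dt$ and $\Delta H=H(T)-H(0)$. By (2),
$$\Delta H\le (Nv_0^2T-S)/2\mu .\tag{6}$$
So unless the energy loss is large, the particle paths have bounded action.

**Lemma 3.** *Let $x_i\to\xi$, and suppose that the random variables $S_i$ are tight. Then the particle paths are tight in $C[0,T]$, and every limit in law is almost surely a stable track.*

A finely tuned particle can follow an unstable zero of the force, but only until its next tumble. Appendix C makes this precise.

## IV. Saturation regime

### A. Long-time energy

**Theorem 1.** *There are $\beta,r,C>0$ such that, for all initial states $x$ and all $t\ge0$,*
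$$\big\langle e^{\beta H(t)}\big\rangle_x\le C\big(1+e^{-rt}e^{\beta H(x)}\big).\tag{7}$$
*Stationary states exist, each satisfies $\langle e^{\beta H}\rangle\le C$, and only finitely many are ergodic.*

*Proof.* Define the truncated energy gain at infinity,
$$D_T^R(\xi)=\limsup_{x\to\xi}\big\langle\max(\Delta H,-R)\big\rangle_x,\qquad D_T=\inf_{R>0}D_T^R\le PT .$$
Both functions are upper semicontinuous on the unit sphere. The Markov property and the inequality $\max(a+b,-2R)\le\max(a,-R)+\max(b,-R)$ give
$$D_{T+T'}(\xi)\le D_T(\xi)+D_{T'}(\xi(T)).\tag{8}$$

*Step 1: typical phases.* Suppose that the conclusion of Lemma 2 holds for $\xi$ and that $D_T(\xi)>-\infty$. Choose $x_i\to\xi$ and $R_i\to\infty$ with $\langle\max(\Delta H,-R_i)\rangle_{x_i}\to D_T(\xi)$. We may assume that the initial positions converge and that the initial spins are fixed. We use the same spin history for all $i$.

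Since $\Delta H\le PT$, Markov's inequality and (6) show that $S_i$ is tight. By Lemmas 2 and 3, each $z_m$ converges in probability to a *deterministic* stable track $\gamma_m$. Along a subsequence the convergence is almost sure.

The spins are step functions, so $\int\sigma_m\dot z_m\to\int\sigma_m\dot\gamma_m$. The action is lower semicontinuous. Thus (2) and Fatou's lemma give
$$D_T(\xi)\le\frac1\mu\sum_m\int_0^T\big(v_0e^{-2\alpha t}|\dot\gamma_m|-\dot\gamma_m^2\big)dt\le\frac N\mu\Big(\frac{v_0^2}{8\alpha}-\frac{s_1}2\Big\lfloor\frac T{T_1}\Big\rfloor\Big).\tag{9}$$
We used $\langle\sigma_m(t)\rangle=\sigma_m(0)e^{-2\alpha t}$, Young's inequality and Lemma 1. Thus the mean work of propulsion is controlled once the initial spin is forgotten, while the drag keeps accumulating.

*Step 2: all phases.* Choose $T_2$ so that the right side of (9) is at most $-2$, and so that $2\pi/T_2$ is rationally independent of the $\omega_k$. The set $\{D_{T_2}\ge-1\}$ is closed and has measure zero in every torus. By (A) and Weyl's theorem, the sequence $\xi(jT_2)$ visits it with zero frequency. Then (8) gives $D_{jT_2}(\xi)\to-\infty$ for every $\xi$.

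*Step 3: uniformity.* By semicontinuity, the sphere is covered by finitely many open sets, on each of which $D_{T'}<-1$ for some time $T'$. Let $T_3$ be the largest of these times. Concatenating them in (8) gives
$$D_T\le-\lfloor T/T_3\rfloor+PT_3 .$$
Fix $T$ so that this is below $-1$. The open sets $\{D_T^R<-1\}$ increase with $R$ and cover the sphere, so a single $R$ suffices. Therefore $\langle\max(\Delta H,-R)\rangle_x\le-1$ outside a compact set.

The truncated variable is bounded, so for small $\beta$ we have $\langle e^{\beta\Delta H}\rangle_x\le1-\beta/2$ outside that set. With (2), this gives
$$\langle e^{\beta H(T)}\rangle_x\le(1-\beta/2)\,e^{\beta H(x)}+C'\quad\text{for all }x.\tag{10}$$
Iterating, and using (2) at intermediate times, proves (7).

*Step 4: stationary states.* The process is Feller, so the Krylov–Bogoliubov argument yields a stationary state. Applying (7) and Jensen's inequality to $\min(e^{\beta H},A)$, and letting first $t$ and then $A$ tend to infinity, gives the moment bound. In particular, all stationary states charge one fixed compact set.

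By Appendix D.1, this set is covered by finitely many open sets, on each of which a transition probability dominates a fixed nonzero measure. Distinct ergodic states are mutually singular, so no two of them charge the same open set. ∎

### B. Relaxation and stationary spatial correlations

For particles held at fixed positions, the chain has the rest configuration $q_{\rm eq}(z)=-\mathsf K^{-1}\sum_m\phi(z_m)$. The drift that this deformation imposes on a particle is at most
$$v_{\rm trap}=N\mu\max_{z,z'}\big|\phi'(z)\cdot\mathsf K^{-1}\phi(z')\big|=O(\zeta^2).$$

**Theorem 2.** *If $v_0>v_{\rm trap}$, the stationary state $\pi$ is unique. There are $C,r>0$ such that every observable with $|O|\le e^{\beta H}$ satisfies*
$$\big|\langle O(t)\rangle_x-\langle O\rangle_\pi\big|\le Ce^{\beta H(x)}e^{-rt}.$$
*Moreover, $C_{qv}(\ell)=\langle q_j;\dot q_{j+\ell}\rangle_\pi=0$ for all $\ell$, and the mean energy current through every bond is zero.*

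*Proof.* Appendix D.2 shows that, for any compact set of initial states and all large $t$, the time-$t$ transition probabilities dominate a common nonzero measure. Harris' theorem [11] states that this minorization, together with a drift inequality such as (10), implies uniqueness and geometric convergence in the norm weighted by $e^{\beta H}$. We apply it at a large multiple of $T$, and use (2) at intermediate times.

The dynamics commutes with lattice translations and with the reflection $(q_j,z_m,\sigma_m)\mapsto(q_{-j},-z_m,-\sigma_m)$. The unique state $\pi$ inherits both symmetries, so $C_{qv}$ is even in $\ell$. As noted in [1], stationarity of $\langle q_j;q_{j+\ell}\rangle$ makes it odd. Hence it vanishes.

The bond current $-\frac\kappa2(q_{j+1}-q_j)(\dot q_{j+1}+\dot q_j)$ is odd under reflection about the bond, so its mean also vanishes. ∎

In particular, the mean-squared displacement and velocity of a tagged oscillator converge exponentially to finite plateaus.

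The mobility is not listed for the run in [1] that shows a nonzero $C_{qv}$, so we cannot say whether $v_0>v_{\rm trap}$ there. In either case, a nonzero stationary value requires at least two stationary states, related by symmetry. A finite observation time is another possible explanation. For $p=2$ one has $\tilde F_k\le F_0/k!$, so the short waves of a chain with $n=80$ are coupled extremely weakly.

### C. Tail of the stationary distribution

Assume now that $n\ge5$ and that (3) holds for $k=1$. The travelling wave $q_j=a\cos(2\pi j/n-\vartheta)$ creates a potential with a single minimum $Z(\vartheta)$ for the particles. As the wave propagates, the minimum moves along $\gamma(t)=Z(\vartheta_0+\omega_1t)$. With a bar denoting the average over a period, define
$$c=\overline{\dot\gamma}=\frac{\omega_1L}{2\pi},\qquad w=\frac{\overline{\dot\gamma^2}}{c}\ \ge c,\qquad\beta_{\rm eff}=\frac{2\alpha\mu}{v_0^2}.$$
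The two speeds differ only because of the lattice. For the von Mises kernel with $p=2$ and $n=10$, one has $w/c-1<10^{-7}$ (Appendix A).

**Theorem 3.** *There is a speed $v_1>\max(w,v_{\rm trap})$, independent of $\alpha$, such that for $v_0>v_1$,*
$$\liminf_{E\to\infty}\frac1E\log\pi(H>E)\ge-\beta_*,\qquad\beta_*=\beta_{\rm eff}\,\frac{w/c}{1-w^2/v_0^2}.\tag{11}$$
*For the kernel $F(x)=F_0+2F_1\cos(2\pi x/L)$ with $F_1\ne0$, the bound is exact:*
$$\lim_{E\to\infty}\frac1E\log\pi(H>E)=-\frac{\beta_{\rm eff}}{1-c^2/v_0^2}.\tag{12}$$

The proofs are in Appendices E and F. The value of $\beta_*$ has a simple origin. A particle riding in the trough with mean spin $\bar\sigma$ supplies the power $c(v_0\bar\sigma-w)/\mu$. Sustaining that mean spin costs log-probability at the rate $\alpha(1-\sqrt{1-\bar\sigma^2})$. The smallest ratio of cost to power is $\beta_*$. Most of the proof consists in showing that the other modes can be kept quiet at negligible extra cost.

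Theorems 1 and 3 together show that $-\log\pi(H>E)$ is of order $E$. This limits the Rayleigh analogy. A cubic friction removes energy at a rate proportional to $E^2$. A travelling wave of arbitrarily large amplitude loses it only at the mean rate $Ncw/\mu$.

## V. Conclusion

The negative-friction instability of the chain saturates in the microscopic dynamics, without weak coupling or a separation of time scales. At large amplitude, particles either fall between wells and dissipate strongly, or follow moving wells along paths that do not depend on their spins. In both cases the chain loses energy on average. For fast particles the stationary state is unique, mirror symmetric, and has an exponential energy tail. For the sinusoidal kernel, the tail temperature is $k_BT_{\rm eff}(1-c^2/v_0^2)$, however persistent the bath is.

Several questions remain open. We have not treated resonant chains or kernels that violate (B). The constants $\beta$ and $r$ come from compactness and are not explicit. For the von Mises kernel we have exponential bounds on both sides of the tail, but not the exact exponent.

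## Appendix A: Verification of the hypotheses

**Condition (B).** Put $x=2\pi z/L$. For nonzero $e\in\mathcal E_k$, the nonconstant part of $e\cdot\phi$ is a nonzero multiple of
$$\sum_{a>0,\ a\equiv\pm k}\tilde F_a\cos(ax+\delta_a)$$
for some phases $\delta_a$. Apply $(\partial_x,k^{-1}\partial_x^2)$. The term $a=k$ gives a vector of length $k|\tilde F_k|$, and any other term gives one of length at most $a^2|\tilde F_a|/k$. So (3) implies (B).

For the von Mises kernel, $\tilde F_a=F_0I_a(p)/I_0(p)$, and the power series of $I_a$ gives $I_{a+1}/I_a\le p/(2a+2)$. Consecutive terms $a^2I_a$ therefore have ratio at most $p(a+1)/2a^2$. For $p\le2$ these bounds are $2,\frac34,\frac49,\frac5{16},\frac6{25},\dots$

For $n\ge6$, geometric series then bound the right side of (3), divided by the left side, by $\frac45$ for $k\ge3$, by $\frac{16}{33}$ for $k=2$, and by $\frac{125}{456}$ for $k=1$.

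For general $p$, the ratios are eventually below $\frac13$, which settles all large $k$. For each of the remaining $k$, the sum in (3) starts at $n-k$ and tends to zero as $n\to\infty$.

For $p=2$ and $n=10$, the force profile of the travelling wave is proportional to $e^{ix}(1+\varrho(x))$. The bound $I_a/I_1\le1/a!$ gives $|\varrho|,|\varrho'|<2.6\times10^{-4}$. Hence $|\dot\gamma/c-1|<3\times10^{-4}$, and $w/c-1=\overline{(\dot\gamma/c-1)^2}<10^{-7}$.

**Condition (A).** The functions $s\mapsto\sqrt{1+4s\sin^2(\pi k/n)}$ are linearly independent, since one is constant and the others have distinct branch points. By analyticity, each nontrivial rational relation holds for only countably many $s=\kappa/K$.

For the ratios used in [1], write $M\omega_k^2/\kappa=y-t_k$, with $t_k=2\cos(2\pi k/n)$ and $y=12$ or $4$. Let $\mathbb F=\mathbb Q(t_1)$. Let $\Psi_m$ be the minimal polynomial of $t_k$, where $m=n/\gcd(n,k)$.

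Suppose that a prime $\ell\nmid n$ divides $\Psi_m(y)$ to an odd power. It is unramified in $\mathbb F$, and the $t_j$ with $0\le j\le n/2$ are distinct modulo every prime ideal above it. After a Galois conjugation, one such ideal divides $y-t_k$ to an odd power and divides no other $y-t_j$. By Kummer theory, $\sqrt{y-t_k}$ is not in the field generated over $\mathbb F$ by the other square roots. So $\omega_k$ occurs in no rational relation.

For $n=10$ and $y=12$, the values for $m=2,5,10$ are $14,155,131$. Each has such a prime, and only $\omega_0$ remains.

For $n=80$ and $y=4$, the values for $m=2,5,8,10,16,20$ are $6,19,14,11,194,181$, and each has such a prime. For $m=40,80$ they are $u^2-u-1$ with $u=194$ and $u=37634$. These two numbers are coprime to $10$ and lie strictly between consecutive squares, so they have such a prime too. Only $\omega_0$ and $\omega_{20}=\sqrt2\,\omega_0$ remain, and they are independent. The frequencies for $n=10$, $y=4$ are a subset of these.

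## Appendix B: Proof of Lemma 2

We first show that, for almost every $\theta$, each zero of $g$ is either a regular point or a nondegenerate saddle.

Write $g(z,t)=\Gamma(z,\theta+\omega t)$. Where $\partial_\theta\Gamma\neq0$, the parametric transversality theorem makes $0$ a regular value of $g$ for almost every $\theta$. It remains to consider the points with $\Gamma=\partial_\theta\Gamma=0$. We use the fact that the orbits through a countable union of submanifolds of dimension at most $d-2$ form a null set in the torus.

*Nodes.* There are finitely many points $z_0$ at which all $G_k$ vanish. At such a point every $G'_k(z_0)$ is nonzero, so $\partial_z\Gamma(z_0,\cdot)$ has finitely many critical points. For $d=1$ none of them is a zero, and for $d\ge2$ almost every orbit avoids them. By transversality, $t\mapsto\partial_zg(z_0,t)$ has only simple zeros for almost every $\theta$. Since $g(z_0,t)\equiv0$, the Hessian determinant at such a zero is $-(\partial_t\partial_zg)^2<0$.

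*Other points.* Here the numbers $G_k(z)e^{-i\theta_k}$ are real and sum to zero. At least two of them are nonzero, and each nonzero one fixes $\theta_k$ modulo $\pi$. In particular $d\ge2$.

Let $d\ge3$. The finitely many $z$ at which some $G_k$ vanishes contribute tori of dimension at most $d-2$. The other $z$ contribute countably many curves. Almost every orbit avoids all of these.

Let $d=2$, and label the excited modes $1,2$. Then $|G_1(z)|=|G_2(z)|\ne0$. Isolated solutions of this equation contribute countably many values of $\theta$, which almost every orbit avoids. At a non-isolated solution $z_0$, the difference $|G_1|-|G_2|$ vanishes to infinite order. Hence
$$g=|G_1|(\cos A_1+\cos A_2)+O(|z-z_0|^3),\qquad A_k=\arg G_k(z)-\omega_kt-\theta_k .$$
The points in question have $(A_1,A_2)\equiv(0,\pi)$ or $(\pi,0)$, which are nondegenerate saddles of $\cos A_1+\cos A_2$. By Sard's theorem, for almost every $\theta$ the map $(z,t)\mapsto(A_1,A_2)$ is a local diffeomorphism at all of them. This proves the claim.

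Now suppose that two stable tracks agree up to time $t_0$, where they are at $z_0$. Near $(z_0,t_0)$, the zero set of $g$ is one smooth curve or, by the Morse lemma, two transversal ones. A track satisfies
$$|\gamma(t)-z_0|^2\le(t-t_0)\int_{t_0}^t\dot\gamma^2=o(t-t_0).$$
Just after $t_0$ it therefore cannot meet a curve tangent to the $z$-direction, because on such a curve $|t-t_0|\le C|z-z_0|^2$.

The remaining curves are graphs over $t$. If there are two, then $g=(z-\gamma_1(t))(z-\gamma_2(t))\,h$ with $h\ne0$. For $t>t_0$, the derivative $\partial_zg$ has opposite signs on them, so only one is stable. The two tracks thus agree beyond $t_0$, and hence everywhere. ∎

## Appendix C: Proof of Lemma 3

Bounded action gives a uniform Hölder bound. Hence the paths are tight, and their limits have finite action. By (4),
$$\int_0^Tg_i(z_m,t)^2dt\le2(S_i+v_0^2T)/\|X_i\|^2,$$
so the limits are tracks.

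For stability, fix $m$ and $\eta>0$. Put $U=-\partial_tg/\partial_zg$, and define $U_i$ in the same way from $g_i$. Let $\tau$ be the first time at which, along the path of particle $m$,
$$\partial_zg\ge\eta\qquad\text{and}\qquad|\dot z_m-U|\ge v_0/2 .$$
A tumble changes $\dot z_m$ by $2v_0$. So $\tau$ is no later than any tumble that occurs at a point with $\partial_zg>\eta$.

Between tumbles, (4) gives
$$\ddot z_m=\|X_i\|\,\partial_zg_i\,(\dot z_m-U_i).$$
Fix $R$, and consider the event $\{S_i\le R,\ \tau\le T-\eta\}$. During $[\tau,\tau+s]$ the particle moves at most $\sqrt{Rs}$. For small $s$ and large $i$, we therefore have $\partial_zg_i\ge\eta/2$ and $|U_i-U(\tau)|\le v_0/4$ on that interval. If the particle does not tumble in $(\tau,\tau+s]$, then
$$|\dot z_m(t)-U(\tau)|\ge\tfrac12v_0\exp\big[\|X_i\|\,\eta\,(t-\tau)/4\big].$$
For large $i$ this contradicts $S_i\le R$. Since $\tau$ is a stopping time,
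$$\limsup_i\mathrm{Prob}(\tau\le T-\eta)\le\sup_i\mathrm{Prob}(S_i>R)+\alpha s .$$
Letting $s\to0$ and then $R\to\infty$ shows that the left side is zero.

Consider the number of tumbles before time $T-\eta$ at points with $\partial_zg>\eta$. It tends to zero in probability and is dominated by a Poisson variable, so its mean tends to zero. That mean equals
$$\alpha\Big\langle\int_0^{T-\eta}\mathbf 1\{\partial_zg(z_m(t),t)>\eta\}\,dt\Big\rangle .$$
As $\eta$ is arbitrary, every limit path has $\partial_zg\le0$ at almost all times, and by continuity at all times. ∎

## Appendix D: Minorization and accessibility

We use two results on randomly switched smooth vector fields [9,10].

- Suppose that the differences of the fields, and their iterated brackets with the fields, span the tangent space at a point. Then for some $t_0>0$, the time-$t_0$ transition probabilities from a neighbourhood of that point, with any initial spins, dominate a common nonzero measure.
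- On a finite time interval, the process follows any trajectory of the convexified control system arbitrarily closely with positive probability.

Both statements concern bounded regions and finite times, so the compactness assumption of [10] is met by cutting off the fields. In our case the control system is (1) with $v_0\sigma_m$ replaced by $u_m(t)$. A control is *admissible* if $|u_m|\le v_0$. The identity in (2) holds with the same replacement.

### 1. The bracket condition

The differences of the fields give every $\partial_{z_m}$. Repeated brackets of $\partial_{z_1}$ with the drift give $\phi^{(s)}(z_1)\cdot\partial_{\dot q}$ for all $s\ge1$, modulo $\partial_{z_1}$.

Further brackets with the drift give $\phi^{(s)}\cdot\partial_q$ and then $\mathsf K\phi^{(s)}\cdot\partial_{\dot q}$, modulo fields already obtained. Iterating produces all $\mathsf K^j\phi^{(s)}$, in both the $q$ and the $\dot q$ directions. Their span contains the projections of $\phi'$ and $\phi''$ on each $\mathcal E_k$, and these span $\mathcal E_k$ by (B). So the bracket condition holds everywhere.

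### 2. An accessible point

Let $\mathcal R$ be the closure of the set reachable from a given state. It is invariant under admissible controls, and $H$ attains a minimum on it. Start at a minimizer and take $u=0$. The energy cannot decrease, so by (2) the particles are at rest and $q(t)\cdot\phi'(z_m)=0$ for all $t$. The chain performs a free oscillation about $q_{\rm eq}(z)$.

Suppose that this oscillation is nonzero. By (B), the trigonometric sum $h(t)=q(t)\cdot\phi''(z_1)$ is not constant, so $\dot h(t_1)>0$ for some $t_1>0$. During $[t_1,t_1+\tau]$, move particle 1 along $z_1+\epsilon s(t)$, with $s=\sin^2(\pi(t-t_1)/\tau)$, and hold the others fixed. For fixed $\tau$ this needs controls of size $O(\epsilon)$.

The chain is perturbed by $O(\epsilon\tau^2)$, and $dH/dt=q\cdot\phi'(z_1+\epsilon s)\,\epsilon\dot s$. Integrating by parts,
$$\Delta H=-\frac{\epsilon^2}2\int\dot h\,s^2\,dt+O(\epsilon^2\tau^2)+O(\epsilon^3).$$
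This is negative if $\tau$, and then $\epsilon$, is small, which contradicts minimality. So $\mathcal R$ contains a rest state $(q_{\rm eq}(z),0,z)$.

Now drag all particles to $z=0$ over a long time $T$. Integration by parts in Duhamel's formula shows that the chain stays within $O(1/T)$ of its instantaneous rest state. The required controls are at most $v_{\rm trap}+O(1/T)<v_0$. Hence the rest state $x_*$ with all $z_m=0$ is accessible from everywhere.

Once the system is near $x_*$, holding the particles at $0$ is admissible and keeps it near $x_*$ forever. By compactness and the Feller property, for any compact set of initial states and all large $t$, the probability of being in a given neighbourhood of $x_*$ at time $t$ has a positive lower bound. Together with D.1, this gives the minorization used in Theorem 2.

## Appendix E: Proof of the lower bound (11)

### 1. Coordinates near a travelling wave

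Let $e_l=(e^{2\pi ilj/n})_j$, $\omega_{-l}=\omega_l$ and $\Omega=\sqrt{\mathsf K/M}$. Write $q+i\Omega^{-1}\dot q=\sum_lb_le_l$, where $l$ runs over the coupled elements of $\mathbb Z_n$. Then
$$\dot b_l=-i\omega_lb_l+\sum_m\chi_l(z_m),\qquad\chi_l=-\frac{i\,\bar e_l\cdot\phi}{nM\omega_l}.\tag{13}$$
Put $b_1=ae^{-i\vartheta}$ and $G=-\mu\,e_1\cdot\phi'$, so that
$$\mu f_q(z)=a\,\mathrm{Re}\big(e^{-i\vartheta}G(z)\big)+\mu f_\perp(z),$$
where $f_\perp$ is linear in the $b_l$ with $l\ne1$.

By (B), $\arg G$ has a nonvanishing derivative. By (3), it increases by $2\pi$ around the ring. The minimum $Z(\vartheta)$ is therefore smooth, and $\Lambda(\vartheta)=-\mathrm{Re}(e^{-i\vartheta}G'(Z))>0$. Translation symmetry gives $Z(\vartheta+2\pi/n)=Z(\vartheta)+L/n$.

Say that a smooth function $h$ has *type $l$* if $h(\vartheta+2\pi/n)=e^{-2\pi il/n}h(\vartheta)$. Then $e^{i\omega_lt}h(\vartheta_0+\omega_1t)$ contains only the frequencies
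$$\omega_l-j\omega_1,\qquad j\equiv l\pmod n .\tag{14}$$
For $l\neq1$ these are nonzero, by (A). They are also distinct up to sign. Indeed, (A) leaves only a coincidence within $l=-1$, and that would require $n$ to divide $4$.

The function $\chi_l(Z(\vartheta))$ has type $l$. So for $l\ne1$ there is a solution $B_l$ of type $l$ to
$$\omega_1B_l'=-i\omega_lB_l+N\chi_l(Z).$$
The deviations $y_l=b_l-B_l(\vartheta)$ satisfy
$$\dot y_l+i\omega_ly_l=\sum_m\big[\chi_l(z_m)-\chi_l(Z)\big]+\frac{B_l'(\vartheta)}a\,\mathrm{Im}\Big(e^{i\vartheta}\sum_m\chi_1(z_m)\Big).\tag{15}$$
For $\rho\le1$ and large $E_0$, define the open tube
$$\mathcal T(\rho,E_0)=\{H>E_0,\ \ |y|<\rho,\ \ |z_m-Z(\vartheta)|<a^{-2/3}\text{ for all }m\}.$$

### 2. One time window

Start in the tube and fix a window $[0,T]$. Use step controls $u_m$ with given bounds on their size and on their number of jumps. The limits below are for $a\to\infty$, uniformly over such controls and initial states.

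The drift $V_m=\mu f_q(z_m)$ is continuous in time, and $V_m(0)=O(a^{1/3})$. As long as $z_m$ stays close to $\gamma(t)=Z(\vartheta_0+\omega_1t)$, differentiation gives
$$\dot V_m=-a(\Lambda+o(1))\big(V_m+u_m-\dot\gamma+o(1)\big).$$
Thus $V_m=O(a^{1/3})$ throughout, $V_m(T)=O(1)$, and $V_m\to\dot\gamma-u_m$ in $L^2$. We also have
$$V_m=-a(\Lambda+o(1))(z_m-Z)+\mu f_\perp,$$
with $f_\perp$ bounded. So the particle does stay close to $\gamma$, it ends within $O(1/a)$ of $Z$, and
$$a(z_m-Z)-(u_m-\dot\gamma+\mu f_\perp)/\Lambda\to0\quad\text{in }L^2 .$$

Insert these limits in (2) and (15). Put $h_l=\chi_l'(Z)/\Lambda$ and $k_l(t)=e^{i\omega_lt}h_l(\vartheta_0+\omega_1t)$. Then
$$\Delta H=\frac1\mu\sum_m\int_0^T(u_m-\dot\gamma)\dot\gamma\,dt+o(1),\tag{16}$$
$$a\big(e^{i\omega_lT}y_l(T)-y_l(0)\big)=\sum_m\int_0^Tu_mk_l\,dt+O(1+\rho T)+o(1).\tag{17}$$
In (17), the terms containing neither $u_m$ nor $y$ have type $l$, so their integrals are bounded by (14). The terms containing $y$ give $O(\rho T)$. The implied constant does not depend on $T$, $\rho$ or the controls.

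Let $\hat y=y(0)/|y(0)|$, or any unit vector if $y(0)=0$. Set $Y(t)=\mathrm{Re}\sum_l\overline{\hat y_l}\,k_l(t)$. Each $h_l$ is nonzero and has type $l$, and the frequencies (14) are distinct up to sign. Hence, for some $c_1>0$ and all large $T$,
$$\int_0^TY^2dt\ge c_1T,$$
uniformly in $\hat y$ and $\vartheta_0$.

Fix $\bar u>w$ and a small $\eta>0$, and put $u^*(t)=\bar u-\eta Y(t)$. Call the controls *good* if, for all $m$ and $l$,
$$\Big|\int_0^T(u_m-u^*)k_l\,dt\Big|\le\rho T,\qquad\Big|\int_0^T(u_m-u^*)\dot\gamma\,dt\Big|\le\rho T .$$
For good controls, the component of (17) along $\hat y$ is at most $-Nc_1\eta T+C(1+\rho T)$.

Choose $\rho\ll\eta$, then $T$ large, and then $E_0$ large. In one window $|y|$ changes by $O(1/a)$, and it decreases by at least $1/a$ if $|y(0)|\ge\rho/2$. By (16),
$$\Delta H\ge NT\big[c(\bar u-w)/\mu-C\eta\big]>0.\tag{18}$$
So good controls return the state to the tube with higher energy.

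### 3. The tubes have positive probability

Take $\bar u=2w$. Fix $\eta,\rho,T,E_0$ as above, and use good step controls bounded by $3w$. None of these choices depends on $v_0$ or $\alpha$.

Repeating the windows sends $H$ to infinity, with $a=O(\sqrt j)$ after $j$ windows. For any $\rho'>0$, once $a$ is large, (17) makes $|y|$ decrease by at least $1/a$ whenever $|y|\ge\rho'$. Since $\sum_j1/a$ diverges, $|y|\to0$. Every tube can thus be reached from this first one.

To reach the first tube from $x_*$, let all particles follow a common smooth path $z(t)$. By (13), we need to control $\int_0^te^{i\Omega s}\chi(z(s))\,ds$. By rapid switching between paths, the closure of the set of these integrals is convex, and it does not depend on the prescribed endpoints. Its support function in a unit direction $b$ is
$$\int_0^t\max_z\mathrm{Re}\,\langle b,e^{i\Omega s}\chi(z)\rangle\,ds .$$
The average over $z$ contributes $O(1)$ to this integral. The maximum exceeds that average by a uniformly positive amount, because every nonzero chain displacement exerts a nonzero force. The closure therefore contains any given ball once $t$ is large.

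Hence some smooth path leads from $x_*$ into the first tube. It requires controls bounded by a number $u_{\max}$ that is independent of $v_0$ and $\alpha$. Set $v_1=1+\max(u_{\max},3w,v_{\rm trap})$. For $v_0>v_1$ all these controls are admissible. Since $x_*$ is accessible from everywhere, $\pi$ charges every tube.

### 4. The cost of good controls

Now take
$$\bar\sigma=\frac{2v_0w}{v_0^2+w^2},\qquad\bar u=v_0\bar\sigma>w,\qquad s(t)=\frac{u^*(t)}{v_0},\qquad\lambda=\frac{2\alpha}{\sqrt{1-\bar\sigma^2}}.$$
Consider modified independent spins that leave the state $\pm1$ at the rates $[\lambda(1\mp s)\mp\dot s]/2$. These rates are positive for small $\eta$. The mean of such a spin relaxes to $s(t)$, and its covariance decays at rate $\lambda$.

By Chebyshev's inequality, under the modified law the controls $v_0\sigma_m$ are good and have at most $T^2$ jumps with probability tending to one as $T\to\infty$. This is uniform in the initial state. The relative entropy with respect to the true law is at most $NT(I+C\eta)+C$, where
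$$I=\alpha\big(1-\sqrt{1-\bar\sigma^2}\big)=\frac{2\alpha w^2}{v_0^2+w^2}.$$
The entropy inequality then shows that the true probability of this event is at least $e^{-NT(I+C'\eta)}$ for large $T$.

Start from $\pi$ and require this event in $j$ consecutive windows. By stationarity and (18),
$$\pi\Big(H>E_0+jNT\big[c(\bar u-w)/\mu-C\eta\big]\Big)\ge\pi(\mathcal T)\,e^{-jNT(I+C'\eta)} .$$
Let $j\to\infty$ and then $\eta\to0$. Since $\mu I/[c(\bar u-w)]=\beta_*$, this proves (11). ∎

## Appendix F: Proof of the exact exponent (12)

Only $\mathcal E_1$ is coupled, so (A) and (3) hold, and $w=c$. It remains to prove that $\langle e^{\beta H}\rangle_\pi<\infty$ for every $0<\beta<\beta_*$.

The function $\hat D_T(\xi)=\log\limsup_{x\to\xi}\langle e^{\beta\Delta H}\rangle_x$ is upper semicontinuous, is at most $\beta PT$, and satisfies (8). By the covering argument in Step 3 of Theorem 1, it suffices to find for each $\xi$ a time $T$ with $\hat D_T(\xi)<0$.

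Here $g=\mathrm{Re}(Q(t)e^{2\pi iz/L})$, where $Q(t)$ traces an ellipse centred at the origin.

*Nondegenerate ellipse.* All tracks have the same periodic velocity $u(t)$, whose mean is $\pm c$. For each spin history, along any subsequence, either the action diverges or the paths accumulate on tracks. Therefore
$$\limsup\Delta H\le\frac1\mu\sum_m\int_0^T(v_0\sigma_mu-u^2)\,dt .$$
The Feynman–Kac generator of one spin is a symmetric $2\times2$ matrix. Its largest eigenvalue is $\psi(u^2)$, where
$$\psi(s)=\sqrt{\alpha^2+\beta^2v_0^2s/\mu^2}-\alpha-\beta s/\mu .$$
Bounding the propagator in Euclidean norm and using Fatou's lemma gives
$$\hat D_T\le N\log\sqrt2+N\int_0^T\psi(u^2)\,dt .$$
The function $\psi$ is concave. For $s>0$ it is negative exactly when $\beta(v_0^2-s)<2\alpha\mu$, and this holds for all $s\ge c^2$. Since $\overline{u^2}\ge c^2$, Jensen's inequality gives $\hat D_T<0$ for large $T$.

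*Degenerate ellipse.* The wave is standing and all tracks are constant. So $\limsup\Delta H\le0$ for every spin history. If $\hat D_{T_1}(\xi)\ge0$, then $\Delta H\to0$ in probability along some sequence $x_i\to\xi$. By (6) the actions are tight, and Lemma 3 yields a constant stable track on $[0,T_1]$. This contradicts Lemma 1.

Thus an inequality of the form (10) holds for every $\beta<\beta_*$. Markov's inequality and (11) give (12). ∎
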